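# Automatic continuity for orbit full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carderi and Le Maître proved that the orbit full group of a Polish group action is Polish, and that its Polish group topology is unique if the action is ergodic. They asked whether, in that case, every homomorphism to a separable group is continuous. We prove that it is. Without assuming ergodicity, we determine exactly which orbit full groups have automatic continuity and which have a unique Polish group topology. The main tool is automatic continuity for $L^0([0,1],P)\rtimes\mathrm{Aut}([0,1])$, where $P$ is any Polish group. We also obtain automatic continuity for the group of non-singular transformations.

## 1. Introduction

Let $(X,\mu)$ be a standard atomless probability space. Null sets are neglected throughout. The groups $\mathrm{Aut}(X,\mu)\le \mathrm{Aut}^*(X,\mu)$ of measure-preserving and of non-singular transformations are Polish for the weak topology. The *uniform metric* is $d_u(S,T)=\mu\{x:Sx\ne Tx\}$. A subgroup is *full* if it is stable under countable cutting and pasting. A topological group has *automatic continuity* if every homomorphism from it to a separable topological group is continuous.

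For a Borel action of a Polish group $G$ on $X$, the *orbit full group* is
$$[\mathcal R_G]=\{T\in\mathrm{Aut}(X,\mu): Tx\in Gx\text{ for a.e. }x\}.$$

### Previous results

Carderi and Le Maître [CLM] showed that $[\mathcal R_G]$ is Polish for the topology of convergence in measure, which lies between the weak and uniform topologies. They showed that this is its only Polish group topology if there are countably many ergodic components. They asked whether ergodic orbit full groups have automatic continuity [CLM, Question 4.9].

The answer was known at the two extremes.

* Kittrell and Tsankov [KT] proved it for ergodic actions of countable groups, where the topology is the uniform one.
* Ben Yaacov, Berenstein and Melleray [BBM] proved it for $\mathrm{Aut}(X,\mu)$, where the topology is the weak one. See [Ma, RS] for other proofs and [Kai] for countable powers.

For general ergodic full groups, automatic continuity was known for the uniform topology, which is finer and usually non-separable [CLM, proof of Theorem 4.7]. Hoareau [Ho] recently extended that statement, and the uniqueness theorem, to infinite measures.

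The non-ergodic case was open even for countable groups. Le Maître [LM1, §1.3] observed that non-trivial finite orbits prevent automatic continuity, and asked what happens when all orbits are infinite. He proved automatic continuity in that case for a metric finer than $d_u$.

### New results

A full group $\mathbb G\le\mathrm{Aut}(X,\mu)$ determines a partition $X=X_1\sqcup X_2\sqcup\dots\sqcup X_\infty$. Here $X_n$ is the union of the ergodic components with exactly $n$ points, and $X_\infty$ is the union of the atomless ones. If $\mathbb G=[\mathcal R_G]$ and $G$ preserves $\mu$, then $X_n=\{x:|Gx|=n\}$; see §2.

**Theorem A.** *Let a Polish group $G$ act in a Borel manner on $(X,\mu)$, and give $[\mathcal R_G]$ the topology of convergence in measure.*

1. *Every $d_u$-continuous homomorphism from $[\mathcal R_G]$ to a separable group is continuous.*
2. *$[\mathcal R_G]$ has automatic continuity if and only if $\mu(X_n)=0$ for all $2\le n<\infty$. In particular, every ergodic orbit full group has automatic continuity.*
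3. *$[\mathcal R_G]$ has a unique Polish group topology if and only if $\mu(X_2)=0$.*

The group need not be locally compact, and the action need not be free or measure-preserving.

The main ingredient concerns measurable wreath products, which arise as automorphism groups of randomized structures [Ib]. Let $(I,m)$ be a standard atomless probability space.

**Theorem B.** *For every Polish group $P$, the Polish group $L^0(I,P)\rtimes\mathrm{Aut}(I,m)$ has automatic continuity.*

The case $P=S_\infty$ was asked by Berenstein and Zamora [BZ, §7]. The next theorem applies to arbitrary full groups, and its first part answers the question from [LM1].

**Theorem C.** *Let $\mathbb G\le\mathrm{Aut}(X,\mu)$ be a full group.*

1. *$(\mathbb G,d_u)$ has automatic continuity if and only if $\mu(X_n)=0$ for all $2\le n<\infty$.*
2. *If $\mu(X_2)=0$, then $\mathbb G$ has at most one Polish group topology.*

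Finally, Le Maître [LM2] proved that $\mathrm{Aut}^*(X,\mu)$ has a unique Polish group topology, and asked whether it has automatic continuity.

**Theorem D.** *$\mathrm{Aut}^*(X,\mu)$, with the weak topology, has automatic continuity.*

To my knowledge, none of these four questions had been answered.

As in [BBM], we separate continuity for $d_u$ from the passage to the Polish topology. That passage is different here. An averaging lemma valid in every group (§3) yields Theorem B (§4). We then split off the part of $X$ on which the topology is already uniform. On the remaining part, a generic element of the orbit full group is a uniform limit of conjugates of elements of a measurable wreath product (§§5–6). The uniform metric is treated in §7 and uniqueness in §8.

## 2. Standard tools

### Polish groups

A separable Hausdorff group embeds in a product of second countable groups [Gu], hence in a product of Polish groups. We therefore only consider homomorphisms to Polish groups $H$. We use the following facts [Ke, BK].

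* If $A$ is a non-meager analytic subset of a Polish group, then $A^{-1}A$ is an identity neighborhood (Pettis).
* A homomorphism between Polish groups is continuous if it is Baire measurable, in particular if its graph is analytic. Thus it is continuous if it is continuous for a coarser Hausdorff topology on the target (*closed graph theorem*). Likewise, a continuous bijective homomorphism is a homeomorphism.
* A Polish group is complete for its two-sided uniformity.
* $\mathrm{Aut}(I,m)$ has automatic continuity [BBM].

Given a homomorphism $\phi:F\to H$ between Polish groups, call $A\subseteq F$ *tame* if $\{(g,\phi(g)):g\in A\}$ is analytic. Products, inverses and countable unions of tame sets are tame. If $j$ is a continuous map from a Polish space to $F$ and $\phi\circ j$ is continuous, then the image of $j$ is tame.

**Lemma 2.1.** *If some non-meager set is tame, then $\phi$ is continuous.*

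*Proof.* If $A$ is such a set, countably many translates of $A^{-1}A$ cover $F$. Hence $F$ is tame. ∎

### Measure theory

Let $K=\{0,1\}^{\mathbb N}$, a compact group with its Haar measure. A function is *simple* if it takes finitely many values. For Polish $P$, simple functions are dense in $L^0(I,P)$, and $L^0(I_1\times I_2,P)=L^0(I_2,L^0(I_1,P))$ [Mo].

Let $\pi:X\to Y$ be a Borel map to a standard Borel space, with conditional measures $\mu_y$. By the Lusin–Novikov theorem, the *atomic part* $\{x:\mu_{\pi(x)}(\{x\})>0\}$ is a countable union of Borel sets on which $\pi$ is injective. So almost all $\mu_y$ are atomless if and only if $\pi$ is injective on no non-null Borel set. In that case Rokhlin's theorem [Ro] gives an isomorphism $X\cong (Y,\pi_*\mu)\times K$ carrying $\pi$ to the projection.

### Full groups

Write $\mathbb G_A$ for the group of elements of $\mathbb G$ supported in $A$. For any full group $\mathbb G\le\mathrm{Aut}^*(X,\mu)$, every element of $\mathbb G_A$ is a product of at most three involutions of $\mathbb G_A$ ([Ry]; see [Fr, §382]).

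Let $\mathbb G\le\mathrm{Aut}(X,\mu)$ be full. Choose a countable weakly dense subgroup $\Gamma\le\mathbb G$. It has the same invariant sets as $\mathbb G$, and the full group $[\Gamma]$ that it generates is Polish for $d_u$. We have $X_n=\{x:|\Gamma x|=n\}$. For finite $n$,
$$X_n\cong Y_n\times\{1,\dots,n\},\qquad \mathbb G_{X_n}=L^0(Y_n,S_n),$$
with $Y_n$ atomless.

Let $\mathbb E$ be the conditional expectation onto the invariant sets. It is preserved by $\mathbb G$. We use two results of Dye ([Dy]; see [LM1, §2.1]).

* **(D1)** If $\mathbb E1_A=\mathbb E1_B$, then $TA=B$ for some $T\in[\Gamma]$.
* **(D2)** If $A\subseteq X_\infty$ and $h$ is invariant with $0\le h\le\mathbb E1_A$, then $\mathbb E1_B=h$ for some $B\subseteq A$.

Suppose that $\mathbb G=[\mathcal R_G]$ and $G$ preserves $\mu$. We may assume that the action is continuous [BK] and that $\Gamma$ contains the image of a dense subgroup of $G$. Then $\Gamma x$ is dense in $Gx$ for almost every $x$, which gives $X_n=\{x:|Gx|=n\}$.

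## 3. Two-sided averaging

We write convolution of finitely supported measures as juxtaposition and identify group elements with point masses. The symbol $\|\cdot\|$ denotes the $\ell^1$ norm. The following lemma is a finitary relative of Willis's decomposition of the kernel of $\ell^1(F)\to\ell^1(F/N)$ [Wi]. It needs no amenability, because we average on both sides.

**Lemma 3.1.** *Let $N$ be a normal subgroup of a group $F$. Let $g_j,g_j'\in F$ satisfy $g_jN=g_j'N$ for $1\le j\le J$, and let $\varepsilon>0$. There are finitely supported probability measures $\lambda,\rho$ on $N$ such that*
$$\|\lambda g_j\rho-\lambda g_j'\rho\|<\varepsilon\qquad(1\le j\le J).$$

*Proof.* Let $E\subseteq N$ be a finite set of size $q\geq 1$, with uniform measure $\kappa$. Put $\sigma=M^{-1}\sum_{i=0}^{M-1}\kappa^i$. For $e\in E$,
$$\sigma(e-\kappa)\sigma=M^{-2}\sum_{n=0}^{2M-2}\ \sum_{i\in A_n}\kappa^i(e-\kappa)\kappa^{n-i},$$
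where $A_n=\{i:0\le i<M,\ 0\le n-i<M\}$. The inner sum is the image, under multiplication $E^{n+1}\to N$, of the signed measure with density
$$(x_0,\dots,x_n)\longmapsto\sum_{i\in A_n}\big(q1_{\{x_i=e\}}-1\big)$$
with respect to the uniform measure. There are at most $M$ summands. They are independent, with mean $0$ and variance $q-1$. By Cauchy–Schwarz the inner sum has norm at most $\sqrt{qM}$, so
$$\|\sigma(e-\kappa)\sigma\|\le2\sqrt{q/M}.$$
Consequently, for $g\in F$ and large $M$, the measures $\lambda_1=g\sigma g^{-1}$ and $\rho_1=\sigma$ on $N$ satisfy
$$\|\lambda_1\alpha\rho_1-\lambda_1\alpha'\rho_1\|<\varepsilon\tag{3.1}$$
for all probability measures $\alpha,\alpha'$ on $gE$.

Now induct on $J$, the case $J=0$ being trivial. Suppose that $\lambda,\rho$ work for $j<J$. The measures $\alpha=\lambda g_J\rho$ and $\alpha'=\lambda g_J'\rho$ are supported in a finite subset of $g_JN$. Choose $\lambda_1,\rho_1$ satisfying (3.1) for them. Convolution by a probability measure is a contraction, so $\lambda_1\lambda$ and $\rho\rho_1$ work for all $j\le J$. ∎

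**Corollary 3.2.** *Let $P$ be a topological group, $b_1,\dots,b_J\in P$, $U$ an identity neighborhood and $\varepsilon>0$. There is an identity neighborhood $V\subseteq U$ with the following property. For all $e_1,\dots,e_J\in V$, there are finitely supported probability measures $\lambda,\rho$ on $U$ such that*
$$\|\lambda\, b_je_j\,\rho-\lambda\, b_j\,\rho\|<\varepsilon\qquad(1\le j\le J).$$

*Proof.* Let $F$ be free on letters $x_j,y_j$, and let $N$ be the normal closure of the $y_j$. Apply Lemma 3.1 to the pairs $(x_jy_j,x_j)$. Each of the finitely many words in the supports of the resulting measures evaluates to $1$ under $x_j\mapsto b_j$, $y_j\mapsto1$. By continuity, it evaluates into $U$ under $x_j\mapsto b_j$, $y_j\mapsto e_j$ whenever all $e_j$ lie in a small enough $V$. Push the measures forward by this evaluation. ∎

## 4. Proof of Theorem B

Put $L=L^0(I,P)$. Our convention in $L\rtimes\mathrm{Aut}(I)$ is $S^{-1}fS=f\circ S$. Let $\phi$ be a homomorphism from this group to a Polish group. It is continuous on $\mathrm{Aut}(I)$ by [BBM], so it suffices to prove continuity on $L$. We already know that
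$$\phi(f\circ S_n)\to\phi(f)\quad\text{for fixed }f\in L\text{ and }S_n\to\mathrm{id}.\tag{4.1}$$
In Steps 1 and 2 the hypothesis passes to subsequences, so it is enough to prove the conclusion along a subsequence.

### Step 1. If $m\{f_n\ne1\}\to0$, then $\phi(f_n)\to1$

Write $\partial_Su=u^{-1}(u\circ S)$. Suppose that $f$ is supported in a set $B$ and that $m\{f\neq1\}\le m(B)/2$. We claim that
$$f=\partial_Su\cdot\partial_{S'}u'\tag{4.2}$$
for some $u,u',S,S'$ supported in $B$. This is an infinite repetition argument in the style of [Fa].

Partition $B$ into $C_0,C_1,\dots$ with $m(C_{j+1})=m(C_j)/2$ and with $h_0=f$ supported in $C_0$. Choose $S_j\in\mathrm{Aut}(I)$ of order three, supported in $C_j\cup C_{j+1}$, such that $C_j=S_jC_{j+1}\sqcup S_j^2C_{j+1}$. Given $h_j$ supported in $C_j$, set, for $x\in C_{j+1}$,
$$u_j(S_jx)=1,\qquad u_j(S_j^2x)=h_j(S_jx),\qquad u_j(x)=h_{j+1}(x)=h_j(S_jx)h_j(S_j^2x).$$
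Let $u_j$ and $h_{j+1}$ be $1$ elsewhere. Then $\partial_{S_j}u_j=h_jh_{j+1}^{-1}$. Glue the pairs $(u_j,S_j)$ with $j$ even into $(u,S)$, and those with $j$ odd into $(u',S')$. This gives (4.2).

Now assume that $m\{f_n\ne1\}\le2^{-n-1}$, and choose disjoint sets $B_n$ of measure $2^{-n}$. There are $R_n\to\mathrm{id}$ such that $f_n\circ R_n$ is supported in $B_n$. Apply (4.2) in each $B_n$, and glue the resulting functions into two functions $v,v'\in L$. Then
$$f_n\circ R_n=\partial_{T_n}v\cdot\partial_{T_n'}v',$$
where $T_n,T_n'$ are supported in $B_n$ and so tend to the identity. By (4.1), $\phi(f_n\circ R_n)\to1$. Since $\phi(R_n)\to1$, we get $\phi(f_n)\to1$.

### Step 2. $\phi$ is continuous on the constant functions

Let $s_n\to1$ in $P$. Fix a complete compatible metric $d_P$ on $P$, and take $I=[0,1]^{\mathbb N}$. We construct increasing indices $n_k$ and simple functions $l_k,r_k:[0,1]\to P$. Put $a_0=c_0=1$ and
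$$a_k(\omega)=l_k(\omega_k)\cdots l_1(\omega_1),\qquad c_k(\omega)=r_1(\omega_1)\cdots r_k(\omega_k).$$

At stage $k$, the pair $(a_{k-1},c_{k-1})$ takes finitely many values $(x,y)$. Choose an identity neighborhood $U$ such that $d_P(ux,x)<2^{-k}$ and $d_P(yu,y)<2^{-k}$ for all these values and all $u\in U$. Apply Corollary 3.2 to the elements $b=xy$, with $e=y^{-1}s_{n_k}y$ and $n_k$ large. We obtain measures $\lambda,\rho$ on $U$ such that
$$\|\lambda\,xs_{n_k}y\,\rho-\lambda\,xy\,\rho\|<2^{-k}$$
for each value $(x,y)$. Let $(l_k,r_k)$ have law $\lambda\otimes\rho$.

The laws of the simple functions $l_kxs_{n_k}yr_k$ and $l_kxyr_k$ are within $2^{-k}$ of each other. Hence there is $R_{x,y}\in\mathrm{Aut}([0,1])$ such that
$$(l_k\,xy\,r_k)\circ R_{x,y}=l_k\,xs_{n_k}y\,r_k$$
outside a set of measure at most $2^{-k}$. Let $S_k\in\mathrm{Aut}(I)$ apply $R_{a_{k-1}(\omega),c_{k-1}(\omega)}$ to $\omega_k$ and fix all other coordinates. Then
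$$(a_kc_k)\circ S_k=a_ks_{n_k}c_k$$
outside a set $N_k$ of measure at most $2^{-k}$. This completes stage $k$.

By the choice of $U$, the sequences $a_k,c_k$ converge pointwise to some $a,c\in L$. Since $S_k$ fixes the coordinates after the $k$th, we have $(a_jc_j)\circ S_k=a_js_{n_k}c_j$ outside $N_k$ for every $j\ge k$. Therefore
$$(ac)\circ S_k=a\,s_{n_k}c\quad\text{outside }N_k.$$
Since $S_k$ fixes the first $k-1$ coordinates, $S_k\to\mathrm{id}$. Step 1 and (4.1) give $\phi(as_{n_k}c)\to\phi(ac)$, so $\phi(s_{n_k})\to1$.

### Step 3. A tame set

Write $I=I_1\times I_2$ with both factors atomless, and let $C=L^0(I_1,P)\le L$. Then $C$ is the group of constants in the subgroup $L^0(I_2,C)\rtimes\mathrm{Aut}(I_2)$. Step 2 holds for every Polish group, so $\phi$ is continuous on $C$. Hence
$$\Sigma=\{f\circ S:f\in C,\ S\in\mathrm{Aut}(I)\}$$
is tame.

Let $Q$ be the set of pairs $(f,\xi)\in L\times L^0(I,K)$ such that $\xi$ is Haar distributed and independent of $f$. Laws depend continuously on random variables, so $Q$ is closed, hence Polish.

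If $(f,\xi)\in Q$, then $f\in\Sigma$. Indeed, $\xi$ sends almost every conditional measure over $f$ to Haar measure, so these conditional measures are atomless. Rokhlin's theorem gives $I\cong\big((P,f_*m)\times K\big)\times K$, with $f$ depending only on the first factor.

### Step 4. $\Sigma\Sigma\Sigma$ is non-meager in $L$

By Lemma 2.1, this will finish the proof. Define the continuous map
$$\Pi:Q^3\to L,\qquad \Pi\big((f_i,\xi_i)_{i=1}^3\big)=f_1f_2f_3.$$
It suffices to show that $\Pi(O)$ is somewhere dense for each non-empty open $O\subseteq Q^3$. Indeed, preimages of closed nowhere dense sets are then nowhere dense, and Baire's theorem shows that $\Pi(Q^3)$ is non-meager.

Pick $(f_i,\xi_i)_{i}\in O$. Replacing $f_i$ by a nearby simple function of $f_i$, we may assume that each $f_i$ is simple. Write $\xi|k$ for the first $k$ bits of $\xi$. Choose $k$, $\varepsilon>0$ and a symmetric identity neighborhood $U\subseteq P$ so that $O$ contains every $(f_i',\xi_i')_i\in Q^3$ satisfying
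$$m\{f_i'\notin Uf_iU^2\}\le\varepsilon,\qquad m\{\xi_i'|k\ne\xi_i|k\}\le6\varepsilon\qquad(i=1,2,3).\tag{4.3}$$
Put $\zeta_i=\xi_i|k$.

Let $Z$ be the finite set of atoms of the partition generated by all the $f_i$ and $\zeta_i$. Let $p>0$ be the least measure of an atom, and let $b_z$ be the value of $f_2$ on $z\in Z$. Identify $I$ with the product space $Z\times[0,1]$. Let $V$ be given by Corollary 3.2 for $(b_z)_{z\in Z}$, $U$ and $\varepsilon$. We claim that
$$f_1f_2\,e\,f_3\in\Pi(O)\quad\text{for every simple }e\text{ with }m\{e\notin V\}<\varepsilon p.\tag{4.4}$$
These elements are dense in a neighborhood of $f_1f_2f_3$, so (4.4) suffices.

Given such an $e$, define the simple function $w:[0,1]\to P^Z$ by $w(t)=(e(z,t))_{z\in Z}$. The event $w\notin V^Z$ has probability less than $\varepsilon$. For each value $w\in V^Z$, choose measures $\lambda_w,\rho_w$ on $U$ with
$$\|\lambda_w\,b_zw_z\,\rho_w-\lambda_w\,b_z\,\rho_w\|<\varepsilon\qquad(z\in Z).\tag{4.5}$$
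For the other values, let both measures be the point mass at $1$. Choose simple functions $l,r:[0,1]\to U$ whose joint conditional law given $w$ is $\lambda_w\otimes\rho_w$. As a function on $I$, the triple $(w,l,r)$ is independent of $z$. Set
$$f_1'=f_1l^{-1},\qquad f_2'=lf_2er,\qquad f_3'=r^{-1}f_3.$$
Their product is $f_1f_2ef_3$, and they satisfy the first condition in (4.3).

The pair $(f_i,\zeta_i)$ is a function of $z$, and its two entries are independent. Thus $f_1'$ is independent of $\zeta_1$, $f_3'$ is independent of $\zeta_3$, and $lf_2r$ is independent of $\zeta_2$. Conditioning on $(z,w)$ and using (4.5) gives
$$\|\mathrm{law}(f_2',z)-\mathrm{law}(lf_2r,z)\|\le3\varepsilon.$$
It follows that, for $i=1,2,3$,
$$\|\mathrm{law}(f_i',\zeta_i)-\mathrm{law}(f_i')\otimes\mathrm{Unif}(\{0,1\}^k)\|\le6\varepsilon.$$
We can therefore change $\zeta_i$ on a set of measure at most $6\varepsilon$ so that it becomes uniform on each level set of $f_i'$. Since $f'_i$ is simple and $m$ is atomless, we can then append further independent uniform bits. This produces $\xi_i'$ with $(f_i',\xi_i')\in Q$ satisfying (4.3). So (4.4) holds, and Theorem B is proved. ∎

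## 5. From the uniform metric to a Polish topology

In this section $X=Y\times K$, where $Y$ is a standard probability space, possibly with atoms. Let $\beta_n:X\to\{0,1\}$ be the $n$th bit. Let $p_n:X\to X$ delete that bit and shift the later ones. Then $(p_n,\beta_n):X\to X\times\{0,1\}$ is an isomorphism. For $T\in\mathrm{Aut}^*(X)$, define $T^{(n)}\in\mathrm{Aut}^*(X)$ by
$$p_nT^{(n)}=Tp_n,\qquad \beta_nT^{(n)}=\beta_n.$$

Also write $X=X'\times I$, where $I$ records the even bits and $X'$ records $Y$ and the odd bits. Define
$$\iota:L^0(I,\mathrm{Aut}^*(X'))\to\mathrm{Aut}^*(X),\qquad\iota(f)(x',i)=(f(i)x',i).$$
This homomorphism is continuous by dominated convergence. By uniqueness of disintegration, its image consists of all non-singular transformations that preserve every even bit. For the same reason, $\iota(f)$ preserves the measure exactly when almost every $f(i)$ does.

**Proposition 5.1.** *Let $\mathbb G\le\mathrm{Aut}^*(X)$ be a full group with a Polish group topology refining the weak topology. Put $P=\{S\in\mathrm{Aut}^*(X'):S\times\mathrm{id}_I\in\mathbb G\}$. Assume:*

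* *(a) $\mathrm{id}_Y\times\mathrm{Aut}(K)\le\mathbb G$, and $\iota(f)\in\mathbb G$ if and only if $f(i)\in P$ for almost every $i$;*
* *(b) for each $T\in\mathbb G$, the $T^{(n)}$ belong to $\mathbb G$ and converge to $T$;*
* *(c) the conservative elements are comeager in $\mathbb G$.*

*Then every $d_u$-continuous homomorphism $\phi$ from $\mathbb G$ to a Polish group is continuous.*

*Proof.* The subgroup $P\times\mathrm{id}_I$ is closed in $\mathbb G$, which makes $P$ a Polish group. By the Lusin–Suslin theorem, its Borel structure is the one induced from $\mathrm{Aut}^*(X')$. By (a), $L=\iota(L^0(I,P))$ is therefore the group of all elements of $\mathbb G$ that preserve the even bits.

The maps $\mathrm{Aut}(K)\to\mathbb G$ and $\iota:L^0(I,P)\to\mathbb G$ are continuous by the closed graph theorem. The second extends to a homomorphism $L^0(I,P)\rtimes\mathrm{Aut}(I)\to\mathbb G$. By [BBM] and Theorem B, both maps remain continuous after composition with $\phi$. Hence
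$$A=\{SlS^{-1}:S\in\mathrm{id}_Y\times\mathrm{Aut}(K),\ l\in L\}$$
is tame.

Its $d_u$-closure $\overline A$ in $\mathbb G$ is also tame. Indeed, $(T,h)$ lies in the graph of $\phi|_{\overline A}$ if and only if there is a sequence $(T_j,h_j)$ in the graph of $\phi|_A$ with $d_u(T_j,T)\to0$ and $h_j\to h$. This condition is analytic because $d_u$ is weakly lower semicontinuous, hence Borel. By Lemma 2.1, it remains to show that $\overline A$ is comeager.

For each $j$, the set
$$\bigcup_{n\ge j}\big\{T\in\mathbb G:\mu\{\beta_nT\ne\beta_n\}<1/j\big\}$$
is open, and it is dense by (b). Thus a generic $T$ is conservative and satisfies $\liminf_n\mu\{\beta_nT\ne\beta_n\}=0$. Fix such a $T$ and $\varepsilon>0$. Choose an infinite, co-infinite $N\subseteq\mathbb N$ such that
$$B=\bigcup_{n\in N}\{\beta_nT\ne\beta_n\}$$
has measure less than $\varepsilon$. Let $T_B\in\mathbb G$ be the first return map to $B$, extended by the identity, and put $T'=TT_B^{-1}$.

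Outside $B$ we have $T'=T$, so $d_u(T,T')<\varepsilon$. For $x\in B$, let $r\ge1$ be least with $T^{-r}x\in B$. Then $T'x=T^{-r+1}x$, and the points $T^{-j}x$ with $0<j<r$ lie outside $B$. Hence $T'$ preserves every bit in $N$, both on $B$ and off $B$. A permutation of the coordinates of $K$ conjugates $T'$ into $L$. So $T'\in A$, and $T\in\overline A$. ∎

## 6. Proof of Theorem A(1)

Let $\mathbb G=[\mathcal R_G]$. Choose a compatible right-invariant metric $d_G\le1$ on $G$. Put
$$d(x,y)=\inf\{d_G(g,1):gx=y\},$$
with $d(x,y)=1$ for points in different orbits. This is a universally measurable pseudometric. By [CLM, Theorem 3.17 and Proposition 3.19], the Polish topology of $\mathbb G$ refines the weak topology and is induced by the right-invariant metric
$$D(S,T)=\int_Xd(Sx,Tx)\,d\mu(x).\tag{6.1}$$
Write $|T|=D(T,\mathrm{id})$.

Call a Borel set $A\subseteq X$ *diffuse* if, after discarding a null set, there is a Borel map $\pi$ from $A$ to a standard Borel space such that:

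* every fiber of $\pi$ is contained in a $G$-orbit;
* $\pi$ is injective on no non-null Borel set.

Diffuse sets are stable under Borel subsets, countable unions, and images by elements of $\mathbb G$. So there is a largest diffuse set $X_c$ up to null sets, and it is $\mathbb G$-invariant.

**Lemma 6.1.** *On $\mathbb G_{X\setminus X_c}$, the metrics $D$ and $d_u$ induce the same topology.*

*Proof.* We have $D\le d_u$. Suppose that $T_n\in\mathbb G_{X\setminus X_c}$ satisfy $|T_n|\to0$ and $\inf_n\mu(\operatorname{supp}T_n)>0$. We will find a non-null diffuse set outside $X_c$.

Choose $E_n\subseteq\operatorname{supp}T_n$, maximal up to null sets, with $E_n\cap T_nE_n=\emptyset$. Then $E_n\cup T_nE_n\cup T_n^{-1}E_n=\operatorname{supp}T_n$. Let $s_n$ be the involution equal to $T_n$ on $E_n$, to $T_n^{-1}$ on $T_nE_n$, and to the identity elsewhere. Then $|s_n|\le2|T_n|$ and $\inf_n\mu(\operatorname{supp}s_n)>0$.

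Passing to a subsequence, $1_{\operatorname{supp}s_n}$ converges weakly in $L^2$ to some $h\ne0$. Choose $c>0$ so that $A=\{h\ge c\}$ is non-null. Note that $A\subseteq X\setminus X_c$. For $B\subseteq A$, let $s_n^B$ equal $s_n$ on $B\cap s_nB$ and the identity elsewhere. By (6.1) and the weak convergence $s_n\to\mathrm{id}$,
$$|s_n^B|\to0,\qquad\mu(\operatorname{supp}s_n^B)\to\int_Bh\,d\mu\ge c\mu(B).\tag{6.2}$$

We construct commuting involutions $t_k\in\mathbb G_A$ with
$$|t_k|\le2^{-k},\qquad\mu(\operatorname{supp}t_k)\ge c\mu(A)/2.\tag{6.3}$$
Let $F$ be the finite abelian group generated by $t_1,\dots,t_{k-1}$. For each subgroup $F'\le F$, choose a Borel transversal $B(F')$ for the $F$-orbits of the points of $A$ with stabilizer $F'$. The sets $gB(F')$, for $F'\le F$ and $g\in F/F'$, partition $A$. Let $t_k$ equal $g\,s_n^{B(F')}g^{-1}$ on $gB(F')$. It is a well-defined involution commuting with $F$. By (6.2), it satisfies (6.3) when $n$ is large.

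For $\alpha\in K$, the partial products of $\prod_kt_k^{\alpha_k}$ are $D$-Cauchy and equal to their own inverses. They therefore converge, and they define a continuous homomorphism $\theta:K\to\mathbb G$.

Let $\pi:X\to Y$ be a Borel map generating the $\theta(K)$-invariant sets modulo null sets, with conditional measures $\mu_y$. Conditional expectation over $\pi$ is averaging over $K$. Hence, as measures on $X\times X$,
$$\int_X\delta_x\otimes\mu_{\pi(x)}\,d\mu(x)=\int_K(\mathrm{id},\theta(\alpha))_*\mu\,d\alpha.$$
The right side is concentrated on the orbit equivalence relation, which is analytic. So $\mu_{\pi(x)}(Gx)=1$ for almost every $x$. Two such points in the same fiber of $\pi$ lie in the same orbit.

Write the atomic part of $\pi$ as $C=\bigsqcup_jC_j$, with $\pi$ injective on each $C_j$. Since $\pi t_k=\pi$,
$$\mu(C_j\cap\operatorname{supp}t_k)\le\mu(C_j\setminus t_kC_j)\to0\qquad(k\to\infty).$$
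Thus $\mu(C\cap\operatorname{supp}t_k)\to0$. By (6.3), $A\setminus C$ is non-null. It is diffuse, a contradiction. ∎

By (6.1), $\mathbb G$ is the topological product of $\mathbb G_{X_c}$ and $\mathbb G_{X\setminus X_c}$. Lemma 6.1 settles the second factor. If $X_c$ is non-null, the first factor is the orbit full group for the normalized restriction of $\mu$ to $X_c$, with the same topology. We may therefore assume that $X$ is diffuse.

By Rokhlin's theorem, we can identify $X$ with $Y\times K$ so that, on a conull Borel set $X_0$, each fiber of the projection $\pi:X\to Y$ lies in an orbit. We check the hypotheses of Proposition 5.1. Condition (c) is Poincaré recurrence.

**Condition (a).** Choose $\alpha_0\in K$ such that $(y,\alpha_0)\in X_0$ for almost every $y$. Let $\mathcal S$ be the analytic set of pairs $(y,y')$ such that $(y,\alpha_0)$ and $(y',\alpha_0)$ lie in $X_0$ and in the same orbit. For $T\in\mathrm{Aut}(X,\mu)$,
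$$T\in\mathbb G\iff(\pi(x),\pi(Tx))\in\mathcal S\text{ for a.e. }x.$$
Condition (a) follows from this description and Fubini's theorem. The description also shows that $T^{(n)}\in\mathbb G$ whenever $T\in\mathbb G$.

**Condition (b).** Let $\tau_\alpha$ be translation by $\alpha\in K$ in the second coordinate. By the closed graph theorem, $\alpha\mapsto\tau_\alpha\in\mathbb G$ is continuous. Let $K_n\le K$ be the subgroup on which the first $n-1$ bits vanish, with its Haar probability measure.

Choose $x$ with law $\mu$, and obtain $x'$ by independently resampling its bits from the $n$th onwards. Both $(x,x')$ and $(p_nx,x')$ have the law of $(x,\tau_\alpha x)$, where $\alpha\in K_n$ is Haar distributed and independent of $x$. For every $T\in\mathbb G$, the triangle inequality through $Tx'$ gives
$$\int_Xd(Tx,Tp_nx)\,d\mu\le2\int_{K_n}D(T,T\tau_\alpha)\,d\alpha\longrightarrow0.\tag{6.4}$$
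Since $Tp_n=p_nT^{(n)}$ and $T^{(n)}$ preserves $\mu$,
$$D(T,T^{(n)})\le\int_Xd(Tx,Tp_nx)\,d\mu+\int_Xd(p_nx,x)\,d\mu.$$
Both terms tend to $0$, by (6.4) applied to $T$ and to the identity. Proposition 5.1 now proves Theorem A(1). ∎

## 7. Continuity for the uniform metric

**Proposition 7.1.** *Let $\mathbb G$ be either $\mathrm{Aut}^*(X,\mu)$, or a full subgroup of $\mathrm{Aut}(X,\mu)$ with $X=X_\infty$. Every homomorphism $\phi$ from $\mathbb G$ to a Polish group $H$ is $d_u$-continuous.*

Steps 1 and 2 below follow the method of [KT] and [LM1]. Step 3 is the additional argument needed for an arbitrary ergodic decomposition.

*Proof.* Fix a compatible left-invariant metric $d_H\le1$ on $H$. Put
$$\ell(T)=d_H(\phi(T),1),\qquad\nu(A)=\sup\{\ell(T):T\in\mathbb G_A\}.$$
The length $\ell$ is symmetric and subadditive. We must show that $\nu(A)\to0$ as $\mu(A)\to0$. For $\mathbb G=\mathrm{Aut}^*(X,\mu)$, read $\mathbb E1_A$ as $\mu(A)$. Then (D2) still holds, and so does (D1) with $T\in\mathrm{Aut}(X,\mu)$.

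**Step 1. If the sets $B_n$ are pairwise disjoint, then $\nu(B_n)\to0$.**

Every involution $s\in\mathbb G_B$ is a commutator in $\mathbb G_B$. Indeed, split a fundamental domain for $s$ on its support into two halves $E,E'$, exchanged by an involution $g_0\in\mathbb G_{E\cup E'}$. Then $s=[s_1,g_0sg_0s]$, where $s_1$ is the restriction of $s$ to $E\cup sE$. So every element of $\mathbb G_B$ is a product of three commutators in $\mathbb G_B$.

Fix $\varepsilon>0$. Consider a product $F=\prod_{i\in\mathbb N}F_i\le\mathbb G$ of disjointly supported subgroups. By separability, $F$ is covered by sets $W_i$, $i\in\mathbb N$, with $\ell\le\varepsilon$ on $W_i^{-1}W_i$. Some $W_i$ projects onto $F_i$, since otherwise a diagonal element would lie in no $W_i$. For this $i$, every element of $F_i$ is the $i$th coordinate of an element of $F$ of length at most $\varepsilon$.

Reindex any subsequence of $(B_n)$ as $(B_{ij})_{i,j\in\mathbb N}$, and put $F_i=\prod_j\mathbb G_{B_{ij}}$. Apply the previous paragraph to $\prod_iF_i$ to get an index $i$, and then to the product $F_i$ to get an index $j$. Given $a,b\in\mathbb G_{B_{ij}}$, we obtain $a'\in\prod_kF_k$ with $i$th coordinate $a$, and $b'\in F_i$ with $j$th coordinate $b$, both of length at most $\varepsilon$. Then $[a,b]=[a',b']$. Hence $\nu(B_{ij})\le12\varepsilon$, which proves Step 1.

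**Step 2. If $\|\mathbb E1_{A_n}\|_\infty\to0$, then $\nu(A_n)\to0$.**

Fix $\varepsilon>0$. By (D2) and Step 1, there is a set $B$ with $\nu(B)\le\varepsilon$ such that $\mathbb E1_B$ is a constant $\delta>0$. Choose $g_1,g_2,\ldots\in\mathbb G$ whose images are dense in $\phi(\mathbb G)$.

Suppose that $\nu(A_n)>3\varepsilon$ for infinitely many $n$. Among these choose $n_j$ with $\mathbb E1_{g_jA_{n_j}}\le2^{-j}\delta$. In the non-singular case this is possible by absolute continuity. By (D1) and (D2), some $T\in\mathbb G$ satisfies $TB\supseteq\bigcup_jg_jA_{n_j}$. Choose $j$ so that $w=g_j^{-1}T$ has length at most $\varepsilon$. Then $\mathbb G_{A_{n_j}}\subseteq w\mathbb G_Bw^{-1}$, so $\nu(A_{n_j})\le3\varepsilon$, a contradiction.

This finishes the proof for $\mathrm{Aut}^*(X,\mu)$. From now on $\mathbb G$ preserves $\mu$.

**Step 3. If invariant sets $Z_n$ decrease to a null set, then $\nu(Z_n)\to0$.**

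By Step 1, $\eta_n=\sup_{k>n}\nu(Z_n\setminus Z_k)$ tends to $0$. For $T\in\mathbb G$, let $T_n$ be its restriction to $Z_n$, extended by the identity. For $k>n$, both $T_k^{-1}T_n$ and $T_nT_k^{-1}$ have length at most $\eta_n$. So $\phi(T_n)$ converges to some $\psi(T)$, and $d_H(\phi(T_n),\psi(T))\le\eta_n$. The map $\psi$ is a homomorphism, and $\psi(S)=\psi(T)$ whenever $S$ and $T$ agree on some $Z_n$. It suffices to show that $\psi$ is trivial, for then $\nu(Z_n)\le\eta_n$.

Let $s\in\mathbb G$ be an involution. By (D1) and (D2), we can identify
$$\operatorname{supp}s\cap(Z_n\setminus Z_{n+1})=B_n\times\mathbb F_2\times\mathbb F_2^n$$
so that $s(b,e,w)=(b,e+1,w)$ and every permutation of $\mathbb F_2\times\mathbb F_2^n$ defines an element of $\mathbb G$. For $v\in\mathbb F_2^{\mathbb N}$, define $t_v\in\mathbb G_{\operatorname{supp}s}$ on the $n$th piece by
$$t_v(b,e,w)=(b,e,w+v|n).$$
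The map $v\mapsto\psi(t_v)$ is a homomorphism from an uncountable group to a Polish group. The preimage of each identity neighborhood is therefore uncountable. So there are linearly independent $v_1,v_2,\dots$ with $\psi(t_{v_j})\to1$.

For each $J$, the vectors $v_1|n,\dots,v_J|n$ are linearly independent when $n$ is large. Hence there are linear forms $\chi_n$ on $\mathbb F_2^n$ such that, for each $j$, $\chi_n(v_j|n)=1$ for all large $n$. Define $u\in\mathbb G_{\operatorname{supp}s}$ on the $n$th piece by
$$u(b,e,w)=(b,e+\chi_n(w),w).$$
For each $j$, the commutator $[u,t_{v_j}]$ agrees with $s$ on some $Z_n$. Thus $\psi(s)=[\psi(u),\psi(t_{v_j})]$ for every $j$, and letting $j\to\infty$ gives $\psi(s)=1$. Involutions generate $\mathbb G$, so $\psi$ is trivial.

**Step 4. Conclusion.**

It suffices to show that $\nu(A_n)\to0$ when $\mu(A_n)\le4^{-n}$. By Markov's inequality, the invariant sets
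$$Z_n=\bigcup_{j\ge n}\{\mathbb E1_{A_j}>2^{-j}\}$$
decrease to a null set. Steps 2 and 3 give $\nu(A_n)\le\nu(A_n\setminus Z_n)+\nu(Z_n)\to0$. ∎

### Proof of Theorems C(1) and A(2)

If $\mu(X_n)=0$ for all $2\le n<\infty$, then $\mathbb G=\mathbb G_{X_\infty}$, and Proposition 7.1 gives automatic continuity for $d_u$. For an orbit full group, Theorem A(1) then gives automatic continuity for the Polish topology.

The converse is the obstruction observed in [LM1]. If $\mu(X_n)>0$ with $2\le n<\infty$, compose restriction, the signature and a non-zero linear form:
$$\mathbb G\to L^0(Y_n,S_n)\to L^0(Y_n,\mathbb F_2)\to\mathbb F_2.$$
This homomorphism is non-trivial on $\mathbb G_{X_n}$, which is $d_u$-connected because $Y_n$ is atomless. So it is discontinuous for $d_u$ and for every coarser topology. ∎

### Proof of Theorem D

Take $X=K$. By Proposition 7.1, it suffices to check the hypotheses of Proposition 5.1 for $\mathbb G=\mathrm{Aut}^*(X,\mu)$. Condition (a) is immediate. Condition (c) holds because ergodic transformations are comeager in $\mathrm{Aut}^*(X,\mu)$ [CK], and invertible ergodic transformations of an atomless space are conservative.

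For (b), recall that the weak topology is the strong operator topology for the isometries
$$U_Tf=\frac{dT_*\mu}{d\mu}\,f\circ T^{-1}$$
of $L^1(X)$. The isometric embeddings $J_nf=f\circ p_n$ converge strongly to the identity, and $U_{T^{(n)}}J_n=J_nU_T$. Hence
$$\|U_{T^{(n)}}f-U_Tf\|_1\le\|f-J_nf\|_1+\|J_nU_Tf-U_Tf\|_1\to0.\qquad∎$$

## 8. Uniqueness of the Polish topology

### Proof of Theorem C(2)

We use centralizers, as in [Kal] and [CLM]. Assume $\mu(X_2)=0$, and let $\sigma$ be a Polish group topology on $\mathbb G$.

For $A\subseteq X_\infty$, the centralizer of $\mathbb G_A$ is $\mathbb G_{X\setminus A}$. Indeed, an element that moves a non-null $B\subseteq A$ off itself commutes with no non-trivial element of $\mathbb G_B$, and $\mathbb G_B\neq 1$ by (D1) and (D2). Also, $S_n$ has trivial center for $n\ne2$. So for every invariant set $Z$, the group $\mathbb G_Z$ is the centralizer of $\mathbb G_{X\setminus Z}$, and is $\sigma$-closed.

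Multiplication $\mathbb G_Z\times\mathbb G_{X\setminus Z}\to\mathbb G$ is then a continuous bijective homomorphism of Polish groups. Hence restriction to $Z$ is $\sigma$-continuous. For a countable partition of $X$ into invariant sets $Z_j$, the restrictions therefore give a continuous bijective homomorphism, and so a topological isomorphism,
$$(\mathbb G,\sigma)\cong\prod_j(\mathbb G_{Z_j},\sigma).\tag{8.1}$$
It suffices to determine $\sigma$ on each $\mathbb G_{X_n}$.

Let $n$ be finite, and let $T_j\to\mathrm{id}$ in $(\mathbb G_{X_n},d_u)$. The invariant hull of $\operatorname{supp}T_j$ has measure at most $n\mu(\operatorname{supp}T_j)$. So every subsequence has a further subsequence supported in invariant sets that decrease to a null set. By (8.1), applied to the successive differences of these sets, that further subsequence tends to the identity for $\sigma$. Thus the identity map from the Polish group $(\mathbb G_{X_n},d_u)$ to $(\mathbb G_{X_n},\sigma)$ is continuous, and the two topologies agree.

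It remains to treat $X=X_\infty$. For every Borel set $A$, the group $\mathbb G_A$ is $\sigma$-closed, being a centralizer. So is its normalizer, which is $\mathrm{Stab}(A)=\{T:TA=A\}$. By Proposition 7.1, the inclusion $([\Gamma],d_u)\to(\mathbb G,\sigma)$ is continuous. By (D1),
$$\{T\in\mathbb G:\mu(TA\triangle B)<\varepsilon\}=\{S\in[\Gamma]:\mu(SA\triangle B)<\varepsilon\}\cdot\mathrm{Stab}(A),$$
so the left side is $\sigma$-analytic. These sets generate the weak topology. The inclusion $(\mathbb G,\sigma)\to\mathrm{Aut}(X,\mu)$ is therefore Baire measurable, hence continuous. By the closed graph theorem, any two Polish group topologies that refine the weak topology agree. ∎

### Proof of Theorem A(3)

If $\mu(X_2)=0$, apply Theorem C(2). Otherwise, $[\mathcal R_G]$ has the connected topological direct factor $L^0(Y_2,\mathbb F_2)$. This is an $\mathbb F_2$-vector space of dimension continuum, so it is abstractly isomorphic to the totally disconnected compact group $\mathbb F_2^{\mathbb N}$. Transporting the compact topology to this factor gives a second Polish group topology on $[\mathcal R_G]$. ∎
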